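\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Exact moments and sharp universality for twisted COE matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvalues of $PU$, where $U$ is an $N\times N$ matrix from the Circular Orthogonal Ensemble and $P$ is a fixed unitary matrix. We compute the mean of $|\Tr(PU)^k|^2$ exactly, for all $k$, $N$ and $P$. For a permutation with long cycles it equals $k$ when $k$ is even, which answers a question of Berkolaiko and Booton, and differs from $k$ by an explicit term of order $N^{-k}$ when $k$ is odd. We then determine when the spectrum follows the Circular Unitary Ensemble. The two joint eigenvalue laws merge in total variation if and only if $\Tr P\bar P=o(N)$. The local correlations converge to those of the sine process if and only if $P-P^T$ diverges in Hilbert--Schmidt norm, and all other local limits are given by explicit Pfaffians. The proofs use twining characters and a character estimate for the orthogonal and symplectic groups.
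\end{abstract}

\maketitle

\section{Introduction}

In Dyson's classification \cite{Dys}, a chaotic system with time reversal symmetry is modeled by the Circular Orthogonal Ensemble (COE), and a system without it by the Circular Unitary Ensemble (CUE). Composing a COE scatterer with a deterministic one breaks the symmetry but adds no randomness. How much deterministic symmetry breaking does it take to produce CUE statistics?

Berkolaiko and Booton \cite{BB} studied this problem when the deterministic factor is a permutation with long cycles. Using Weingarten calculus, they showed that the second moment of the trace of a fixed power $k$ approaches its CUE value with error $O(N^{-3})$. They asked whether the error vanishes for all even $k$, and what happens when $k$ grows with $N$. The second question is the one relevant to local statistics, since correlations on the scale of the mean spacing correspond to $k$ of order $N$.

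We answer both questions, for an arbitrary unitary twist. Instead of expanding in matrix elements, we expand in characters of $U(N)$. Only self-dual characters have a non-zero average, and that average is essentially a normalized character of an orthogonal or symplectic group. This gives exact formulas, and a uniform estimate of these characters then controls the whole eigenvalue distribution.

\section{Summary of the main results}

Let $N\ge2$ and $P\in U(N)$. Let $U=VV^T$ with $V$ Haar distributed in $U(N)$, so that $U$ is a COE matrix. Brackets denote the average over $U$, and
\[
M_k(N):=\left\langle\left|\Tr(PU)^k\right|^2\right\rangle,\qquad k\ge1.
\]
The CUE value of this moment is $\min(k,N)$. The answers depend on $P$ only through the spectrum of $\Gamma:=P\bar P$. The trace of $\Gamma$ is real, and we put
\[
Q(z):=\det(1-z\Gamma),\qquad \beta:=|\Tr\Gamma-1|,\qquad \kappa:=N-|\Tr\Gamma|.
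\]
In the Hilbert--Schmidt norm, $\|P-P^T\|^2=2(N-\Tr\Gamma)$. For a permutation matrix, $\Tr\Gamma$ counts the points on cycles of length $1$ or $2$, and $\kappa$ counts the remaining points.

For $a\ge0$ and $0\le b<N$ let
\begin{equation}\label{eq:dab}
d_{a,b}:=\frac{N+2a+1}{(a+b+1)(N+a-b)}\cdot\frac{(N+a)!}{a!\,b!\,(N-1-b)!},
\end{equation}
and define $X_{a,b}$ by the Taylor expansion
\begin{equation}\label{eq:gen}
\sum_{a,b\ge0}X_{a,b}\,z^a(-w)^b=\frac1{z-w}\left(\frac{(1-z)(1+w)}{1-zw}\,\frac{Q(w)}{Q(z)}-1\right).
\end{equation}

\begin{theorem}\label{thm:exact}
For all $k$, $N$ and $P$,
\begin{equation}\label{eq:exact}
M_k(N)=\min(k,N)+\sum_{b=0}^{\min(k,N)-1}\frac{X_{k-1-b,\,b}}{d_{k-1-b,\,b}}.
\end{equation}
In particular, if $\Tr\Gamma^j=0$ for $1\le j\le k$, then
\begin{equation}\label{eq:long}
M_k(N)=\begin{cases}k,& k\text{ even},\\[4pt]
k+\dfrac{(-1)^{r+1}\,k\,(r!)^2}{(N+k)\prod_{j=1}^r(N^2-j^2)},&k=2r+1.\end{cases}
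\end{equation}
\end{theorem}

For a permutation, the hypothesis of \eqref{eq:long} says that no cycle length divides any of $2,4,\dots,2k$. It holds under the assumption of \cite[Theorem 2.1]{BB} that all cycles are longer than $2k$.

\begin{remark}
Formula \eqref{eq:long} reproduces the values of $M_2$, $M_3$ and $M_4$ listed in \cite{BB}. It also gives $M_1=1-1/(N+1)$, so $k=1$ has to be excluded from the $O(N^{-3})$ estimate. For $k=5$ it gives $5-20/\big((N+5)(N^2-1)(N^2-4)\big)$, which corrects the expression listed without derivation in the arXiv version of \cite{BB}.
\end{remark}

The next theorem is uniform in $k$ and makes no assumption on $P$. Let $\dTV$ be the total variation distance between the joint law of the eigenvalues of $PU$ and that of the CUE.

\begin{theorem}\label{thm:sharp}
With absolute implied constants,
\begin{equation}\label{eq:sharp}
\sup_{k\ge1}\big|M_k(N)-\min(k,N)\big|\lesssim\frac{\beta+1}{\kappa+1},\qquad \dTV\lesssim\frac{\beta+1}{N}.
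\end{equation}
If $\beta\ge1$, both estimates also hold in the reverse direction. Consequently, for any sequence $P_N\in U(N)$:
\begin{enumerate}
\item $\dTV\to0$ if and only if $\Tr\Gamma=o(N)$;
\item $\sup_k|M_k(N)-\min(k,N)|=o(N)$ if and only if $\kappa\to\infty$.
\end{enumerate}
\end{theorem}

For example, if $P$ is any permutation without cycles of length $1$ or $2$, both quantities in \eqref{eq:sharp} are of exact order $1/N$.

Finally we describe the local statistics. If $e^{i\theta_j}$ are the eigenvalues of $PU$, the $m$-point correlation measure $R_{m,N}$ on $\mathbb R^m$ is defined by
\[
\int h\,dR_{m,N}=\Big\langle\sum_{j_1,\dots,j_m\text{ distinct}}\ \sum_{l\in\mathbb Z^m}h\Big(\frac{N\theta_{j_1}}{2\pi}+Nl_1,\dots,\frac{N\theta_{j_m}}{2\pi}+Nl_m\Big)\Big\rangle.
\]
Convergence is understood against continuous compactly supported $h$. Put
\[
S(x):=\frac{\sin\pi x}{\pi x},\qquad \omega_N(u):=\det\Big(\frac{1+\Gamma}2+u(1-\Gamma)\Big),\quad u>0.
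\]

\begin{theorem}\label{thm:local}
Let $P_N\in U(N)$ and $N\to\infty$.
\begin{enumerate}
\item We have $R_{m,N}\to\det[S(x_p-x_q)]_{p,q=1}^m\,dx$ for every $m$ if and only if $\|P_N-P_N^T\|\to\infty$.
\item If $\|P_N-P_N^T\|$ is bounded, then $\omega_N$ converges pointwise to a positive function $\omega$ along some subsequence. Along any such subsequence, for every $m$,
\begin{equation}\label{eq:pf}
R_{m,N}\to\Pf\left[\begin{pmatrix}I_\omega(x_p-x_q)&S(x_p-x_q)\\-S(x_p-x_q)&-D_\omega(x_p-x_q)\end{pmatrix}\right]_{p,q=1}^m dx,
\end{equation}
where
\[
D_\omega(x)=2\int_0^{1/2}u\,\omega(u)\sin(2\pi ux)\,du,\qquad I_\omega(x)=2\int_{1/2}^\infty\frac{\sin(2\pi yx)}{y\,\omega(y)}\,dy.
\]
\end{enumerate}
\end{theorem}

Thus a sequence of permutations gives CUE local statistics exactly when the number of its cycles of length at least $3$, counted with their lengths, tends to infinity. The growth may be arbitrarily slow. An involution gives $\omega=1$, the COE limit. A single $3$-cycle gives the intermediate statistics with $\omega(u)=3u^2+\frac14$.

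\subsection{Related results}

The closest work is \cite{BB}. Other composite circular ensembles were studied in \cite{PZK}. Pandey and Mehta \cite{PM} found the orthogonal to unitary crossover caused by a \emph{random} perturbation; see \cite{PS} for circular ensembles. Their kernel has the form \eqref{eq:pf} with $\omega(u)=e^{cu^2}$.

Character expansions of trace moments go back to Diaconis and Shahshahani \cite{DS}; see also \cite{BD}. Our algebraic input is Jantzen's twining character formula \cite{Jan,KLP}, whose use in harmonic analysis on twisted conjugacy classes is described in \cite{Zer}. The product form of the limit in Lemma~\ref{lem:asym} is akin to the character asymptotics of Okounkov and Olshanski \cite{OO}.

Avni, Glazer, Keevash and Lifshitz \cite[Theorem 1.3]{AGKL} recently bounded all characters of the classical compact groups in terms of the trace. They too use Giambelli's identity to pass from hooks to general characters. Their bound is much stronger than our Lemma~\ref{lem:bound} when the trace is small. For hooks of size comparable to $N$ and $\kappa\le N/2$, however, it gives $\exp(-c\kappa/\log N)$, whereas the sharp thresholds above need decay as soon as $\kappa\to\infty$. We prove the bound $\exp(-c\kappa)$ directly, by an integration by parts in the spirit of Herbst's argument.

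\subsection{Notation}

We write $n=\lfloor N/2\rfloor$, $\epsilon=(-1)^N$, $\rho_i=\frac{N+1}2-i$ and $\cL=\{\rho_1,\dots,\rho_N\}$. The eigenvalues of $\Gamma$ are $x_1^{\pm1},\dots,x_n^{\pm1}$, together with $1$ if $N$ is odd (see Appendix~\ref{app:twin}).

All partitions $\mu$ have at most $n$ parts. We set $\ell_i=\mu_i+\rho_i$ for $i\le n$ and
\[
|\mu|_t=\sum_i\min(\mu_i,t),\qquad r_\mu=\prod_{i\le n}\frac{\ell_i}{\rho_i}\ge1,\qquad\delta_\mu=\prod_{i<j\le n}\frac{\ell_i^2-\ell_j^2}{\rho_i^2-\rho_j^2}.
\]
If $\mu$ has Frobenius coordinates $(a_1,\dots,a_\nu\,|\,b_1,\dots,b_\nu)$, then $\{\ell_i\}$ is obtained from $\{\rho_1,\dots,\rho_n\}$ by removing the numbers $u_j=\rho_1-b_j$ and inserting the numbers $y_j=\rho_1+1+a_j$. A hook is a partition $(a|b)$; its size is $a+b+1$.

The irreducible character of $U(N)$ with highest weight $\lambda$ is $\chi_\lambda$. The self-dual weights are $[\mu]=(\mu_1,\dots,\mu_n,(0),-\mu_n,\dots,-\mu_1)$, with the zero present for odd $N$.

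Let $G=SO(2n+1)$ for even $N$, and let $G$ be the compact symplectic group $Sp(2n)$ for odd $N$. Its matrices have size $\tilde N=N+\epsilon$, and its irreducible characters are denoted $\psi_\mu$. Let $g\in G$ have eigenvalues $-\epsilon x_j^{\pm1}$, together with $1$ if $N$ is even. Then $|\Tr g|=\beta$.

\section{Deriving the spectral statistics}

\subsection{Averages of characters}

Put $q_\ell(x)=x^\ell+\epsilon x^{-\ell}$ and
\[
X_\mu=\frac{\det[q_{\ell_i}(x_j)]_{i,j\le n}}{\det[q_{\rho_i}(x_j)]_{i,j\le n}},\qquad d_\mu=\begin{cases}\delta_\mu r_\mu,&N\text{ even},\\ \delta_\mu r_\mu^2,&N\text{ odd}.\end{cases}
\]
The ratio $X_\mu$ is a Laurent polynomial in the $x_j$. The following lemma is proved in Appendix~\ref{app:twin}.

\begin{lemma}\label{lem:char}
We have $\langle\chi_\lambda(PU)\rangle=0$ unless $\lambda=[\mu]$ for some $\mu$, and
\begin{equation}\label{eq:cmu}
c_\mu:=\langle\chi_{[\mu]}(PU)\rangle=\frac{X_\mu}{d_\mu}=\frac{\psi_\mu(g)}{\psi_\mu(1)}\times\begin{cases}(-1)^{|\mu|},&N\text{ even},\\ 1/r_\mu,&N\text{ odd}.\end{cases}
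\end{equation}
In particular $|c_\mu|\le1$. If all $x_j=1$, then $c_\mu=1/r_\mu$.
\end{lemma}

\begin{lemma}\label{lem:hook}
For $0\le b<n$ we have $X_{(a|b)}=X_{a,b}$ and $d_{(a|b)}=d_{a,b}$. For $0\le b<N$ we have $X_{a,N-1-b}=-X_{a,b}$ and $d_{a,N-1-b}=d_{a,b}$.
\end{lemma}

\begin{proof}
Let $y=\rho_1+1+a$ and $u=\rho_1-b$. For either parity of $N$, the definition of $d_\mu$ gives
\[
d_{(a|b)}=\frac{2y}{y^2-u^2}\cdot\frac{\prod_{v\in\cL}(y-v)}{\prod_{v\in\cL\setminus\{u\}}|u-v|},
\]
which is \eqref{eq:dab}. The symmetry of $d_{a,b}$ corresponds to $u\mapsto-u$.

Fix a small $z\ne0$ and let
\[
B(w)=\frac{(1-z)(1+w)\,Q(w)}{(z-w)(1-zw)\,Q(z)},\qquad T(w)=B(w)-\frac1{z-w}+\frac{\epsilon w^N}{1-zw}.
\]
Since $Q(w)=\epsilon w^NQ(1/w)$, we have $T(w)=\epsilon w^{N-1}T(1/w)$. The function $T$ is regular at $w=z$, and hence at $w=1/z$. It is therefore a polynomial of degree less than $N$, and comparison with \eqref{eq:gen} shows that
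\[
T(w)=\sum_{b<N}\sum_aX_{a,b}z^a(-w)^b.
\]
The symmetry of $T$ gives that of $X_{a,b}$. As $B(x_j)=0$, evaluating $\epsilon w^{-\rho_1}T(w)$ at $w=x=x_j$ yields
\[
\sum_az^a\sum_{b<n}(-1)^bX_{a,b}\,q_{\rho_1-b}(x)=\frac{x^{\rho_1+1}}{1-zx}+\frac{\epsilon x^{-\rho_1-1}}{1-z/x}=\sum_az^aq_{\rho_1+1+a}(x).
\]
For generic $x_1,\dots,x_n$, Cramer's rule now gives $X_{a,b}=X_{(a|b)}$. The general case follows by continuity.
\end{proof}

In particular, $c_{(1)}=(\Tr\Gamma-1)/(N+1)$.

\subsection{Expansion of traces}

For $\ell\in(\rho_1+\mathbb Z)^N$ let $\chi\{\ell\}=\det[e^{i\ell_p\theta_q}]/\det[e^{i\rho_p\theta_q}]$. This is antisymmetric in $\ell$, and equals $\chi_\lambda$ for $\ell=\lambda+\rho$. If $\sum_\gamma f_\gamma e^{i\gamma\cdot\theta}$ is symmetric in $\theta$, then multiplying by the denominator shows that
\begin{equation}\label{eq:mult}
\sum_\gamma f_\gamma e^{i\gamma\cdot\theta}=\sum_\gamma f_\gamma\,\chi\{\rho+\gamma\}.
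\end{equation}
By Lemma~\ref{lem:char}, $\langle\chi\{\ell\}\rangle=0$ unless the entries of $\ell$ are distinct and form a set symmetric about $0$.

Suppose $\ell$ is obtained from $\rho$ by replacing $u_j$ with $y_j$ and $-u_j$ with $-y_j$, for $j\le\nu$, where $0<u_j<N/2<y_j$. Sorting $\ell$ applies the same permutation to its positive and negative halves. Hence $\langle\chi\{\ell\}\rangle=+c_\mu$ for the corresponding partition $\mu$. We also denote this number by $c(u,y)$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By \eqref{eq:mult}, $|\Tr(PU)^k|^2=\sum_{i,j}\chi\{\rho+ke_i-ke_j\}$. The terms with $i=j$ contribute $N$.

Consider a non-zero term with $i\neq j$. If one of $\rho_i+k$ and $\rho_j-k$ lies in $\cL$, then $\rho_j=\rho_i+k$. Two entries of $\rho$ are then exchanged, and the term equals $-1$. There are $\max(N-k,0)$ such terms.

Otherwise both numbers lie outside $\cL$, and a non-zero average requires $\rho_j=-\rho_i$. The average is $c(\rho_i,\rho_i+k)$ if $\rho_i>0$. If $\rho_i<0$, one more transposition is needed and the average is $-c(|\rho_i|,\rho_i+k)$. Thus
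\begin{equation}\label{eq:twosums}
M_k(N)=\min(k,N)+\sum_{a+b+1=k}c_{(a|b)}-\sum_{a-b=k-N}c_{(a|b)},
\end{equation}
where $a\ge0$ and $0\le b<n$ in both sums. By Lemma~\ref{lem:hook}, this is \eqref{eq:exact}.

If $\Tr\Gamma^j=0$ for $j\le k$, then $Q(z)=1+O(z^{k+1})$, and in particular $k<N$. The right side of \eqref{eq:gen} equals
\[
-\frac1{1-zw}+\frac{(1-z)(1+w)}{1-zw}\cdot\frac{Q(w)-Q(z)}{(z-w)Q(z)}.
\]
The second summand contains only monomials of total degree at least $k$. So for $a+b=k-1$ we have $X_{a,b}=0$ unless $a=b=r$, and $X_{r,r}=(-1)^{r+1}$. Evaluating $d_{r,r}$ gives \eqref{eq:long}.
\end{proof}

\subsection{Size of the coefficients}

The remaining theorems rest on three facts about $c_\mu$. The first two are proved in Appendix~\ref{app:bound} and the third in Appendix~\ref{app:asym}.

\begin{lemma}\label{lem:bound}
If $\kappa\ge30$, then for every $\mu$ and every $t>0$,
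\[
|c_\mu|\le\Big(1+\frac{2t}{N+3}\Big)^{-\kappa|\mu|_t/(10t)}.
\]
In particular, $|c_\mu|\le\big(1+\frac{2|\mu|}{N+3}\big)^{-\kappa/10}$.
\end{lemma}

\begin{lemma}\label{lem:sum}
There is an absolute constant $N_0$ such that, if $N\ge N_0$ and $|\Tr\Gamma|\le N/2$, then $\sum_{\mu\ne\emptyset}|c_\mu|\lesssim(\beta+1)/N$.
\end{lemma}

\begin{lemma}\label{lem:asym}
Let $\sigma\in\{1,-1\}$ and suppose that $N-\sigma\Tr\Gamma$ is bounded as $N\to\infty$. After passing to a subsequence, the following holds for each $\nu\ge1$. There is a continuous function $\Phi_\nu$ on an open subset of full measure in $(0,\frac12)^\nu\times(\frac12,\infty)^\nu$ such that
\[
c(u,y)=\sigma^{|\mu|}\Phi_\nu(u/N,y/N)+o(1),
\]
uniformly for $(u/N,y/N)$ in compact subsets of that set. If $\sigma=1$, then $\omega_N\to\omega>0$ along the subsequence, and
\[
\Phi_\nu(u,y)=\prod_{j=1}^\nu\frac{u_j\,\omega(u_j)}{y_j\,\omega(y_j)}.
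\]
\end{lemma}

\subsection{Proof of the uniform estimates}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Upper bounds.} Suppose first that the hypotheses of Lemma~\ref{lem:sum} hold. The first estimate then follows from \eqref{eq:twosums}. A law on spectra is determined by its character averages, and the characters are orthonormal for the CUE. So the eigenvalue law of $PU$ has the density $f=\sum_\mu c_\mu\chi_{[\mu]}$ with respect to that of the CUE, and
\begin{equation}\label{eq:L2}
2\dTV=\|f-1\|_1\le\|f-1\|_2\lesssim(\beta+1)/N.
\end{equation}

If the hypotheses fail, then $\beta+1\gtrsim N$ and the bound on $\dTV$ is trivial. It remains to bound the sums in \eqref{eq:twosums} by $O(N/(\kappa+1))$. For $\kappa<30$ this follows from $|c_\mu|\le1$. For $\kappa\ge30$ we use Lemma~\ref{lem:bound}. The first sum has at most $k$ terms, so by Bernoulli's inequality its modulus is at most
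\[
k\Big(1+\frac{2k}{N+3}\Big)^{-\kappa/10}\le\frac{5(N+3)}\kappa.
\]
The hooks in the second sum have distinct sizes, so its modulus is at most $\sum_{j\ge1}(1+\frac{2j}{N+3})^{-\kappa/10}\lesssim N/\kappa$.

\emph{Lower bound for $\dTV$.} Let $\beta\ge1$, so that $|c_{(1)}|\asymp(\beta+1)/N$. The character $\chi=\chi_{[(1)]}=|\Tr(\cdot)|^2-1$ has mean $0$ and bounded third absolute moment under the CUE. Under the hypotheses of Lemma~\ref{lem:sum}, H\"older's inequality and \eqref{eq:L2} give
\[
|c_{(1)}|\le\|f-1\|_1^{1/3}\|f-1\|_2^{2/3}\|\chi\|_3\lesssim \dTV^{1/3}\,|c_{(1)}|^{2/3},
\]
as required. Otherwise $|c_{(1)}|\gtrsim1$. The function $\chi^2$ is a sum of boundedly many irreducible characters, so its mean is bounded in both ensembles. The Cauchy--Schwarz inequality then gives $c_{(1)}^2\lesssim \dTV$.

\emph{Lower bound for the moments.} Fix a small absolute constant $\alpha>0$. If $\kappa+1>\alpha N$, it suffices to note that $M_1-1=c_{(1)}$. Otherwise take $k=\lfloor\alpha N/(\kappa+1)\rfloor$, so that $1\le k\le\alpha N$. The second sum in \eqref{eq:twosums} is then empty, and the first has $k$ terms.

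Let $\sigma$ be the sign of $\Tr\Gamma$, and let $g_0\in G$ correspond to $x_1=\dots=x_n=\sigma$. By Lemma~\ref{lem:char}, the coefficient $c^0_\mu$ of a hook of size $k$ at $g_0$ satisfies
\[
\sigma^kc^0_\mu\ge1/r_\mu\ge1-2k/N.
\]
Since $\sum_j|x_j-\sigma|^2\le\kappa$, we can write $g=g_0e^Y$ with $Y$ in the Lie algebra of $G$ and $\|Y\|^2\lesssim\kappa$. The representation $\pi$ with character $\psi_\mu$ has Casimir eigenvalue $\frac12\sum_i(\ell_i^2-\rho_i^2)\le kN$. The Lie algebra is simple, so $\|d\pi(Y)\|^2\le\psi_\mu(1)\,kN\|Y\|^2/\dim G$. Therefore
\[
|c_\mu-c^0_\mu|\le\frac{\|\pi(e^Y)-1\|}{\psi_\mu(1)^{1/2}}\le\frac{\|d\pi(Y)\|}{\psi_\mu(1)^{1/2}}\lesssim\Big(\frac{k\kappa}N\Big)^{1/2}\le\sqrt\alpha.
\]
For small $\alpha$ we get $\sigma^kc_\mu\ge\frac12$ for all $k$ hooks. Hence $|M_k-k|\ge k/2\gtrsim N/(\kappa+1)\gtrsim(\beta+1)/(\kappa+1)$.

Statements (1) and (2) follow from the upper and lower bounds.
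\end{proof}

\subsection{Proof of the local limit theorem}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
\emph{An exact formula.} Let $h$ be a Schwartz function whose Fourier transform $\hat h(\xi)=\int h(x)e^{-2\pi ix\cdot\xi}dx$ has compact support. Poisson summation and \eqref{eq:mult} give
\[
\int h\,dR_{m,N}=N^{-m}\sum_{w,w'}\hat h\Big(\frac{w'-w}N\Big)\langle\chi\{\rho^{w\to w'}\}\rangle.
\]
Here $w$ runs over ordered $m$-tuples of distinct elements of $\cL$, and $w'$ runs over $(\rho_1+\mathbb Z)^m$. The sequence $\rho^{w\to w'}$ is obtained from $\rho$ by replacing each $w_p$ with $w'_p$.

In a non-zero term, $w$ and $w'$ are reorderings of
\[
(\pm u,v):=(u_1,-u_1,\dots,u_\nu,-u_\nu,v_1,\dots,v_{m-2\nu})\quad\text{and}\quad(\pm y,v)
\]
respectively, where $0<u_j<N/2<y_j$ and $v_j\in\cL$. The average is $c(u,y)$ times the signs of the two reorderings. Put
\[
E(w)=\det[e^{2\pi ix_pw_q}]_{p,q\le m},\qquad H_\nu(u,y,v)=\int h(x)\,E(\pm u,v)\,\overline{E(\pm y,v)}\,dx.
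\]
Summing over the reorderings, we obtain
\begin{equation}\label{eq:corr}
\int h\,dR_{m,N}=\sum_{0\le\nu\le m/2}\frac{N^{-m}}{(\nu!)^2(m-2\nu)!}\sum_{u,y,v}c(u,y)\,H_\nu\Big(\frac uN,\frac yN,\frac vN\Big).
\end{equation}
No distinctness condition is needed in the inner sum, because $H_\nu$ vanishes when entries repeat. The function $H_\nu$ is continuous and bounded by $(m!)^2\|h\|_1$. On the range of summation it vanishes once some $y_j$ exceeds a constant depending only on the support of $\hat h$. So the inner sum is a Riemann sum in $m$ variables over a bounded region. The term $\nu=0$ is the CUE value, and it converges to $\int h\det[S(x_p-x_q)]\,dx$.

It is enough to prove convergence for such $h$. Indeed, apply \eqref{eq:corr} and $|c_\mu|\le1$ to the translates of one such function that is non-negative and exceeds $1$ on a unit cube. This shows that the $R_{m,N}$-masses of all unit cubes are uniformly bounded. Every continuous compactly supported function can be approximated by our test functions in the norm $\sup_x(1+|x|)^{m+1}|h(x)|$, and the claim follows.

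\emph{The sine limit.} Suppose that $N-\Tr\Gamma\to\infty$. Passing to subsequences, we may assume that either $\kappa\to\infty$ or $N+\Tr\Gamma$ is bounded.

Consider the first case. The partitions contributing to \eqref{eq:corr} have $|\mu|=O(N)$, so Lemma~\ref{lem:bound} gives $|c_\mu|\le e^{-\alpha\kappa|\mu|/N}$ for some $\alpha>0$ depending on $h$. We have
\[
|\mu|=\sum_j(a_j+\tfrac12)+\sum_j(b_j+\tfrac12),\qquad \frac1N\sum_{a\ge0}e^{-\alpha\kappa(a+1/2)/N}\le\frac1{\alpha\kappa}.
\]
Hence the $\nu$-th term of \eqref{eq:corr} is $O(\kappa^{-2\nu})$.

In the second case use Lemma~\ref{lem:asym} with $\sigma=-1$. Since $|c_\mu|\le1$, we may restrict the Riemann sum, with arbitrarily small error, to finitely many closed boxes on which $\Phi_\nu$ is continuous. On each box the sign $(-1)^{|\mu|}$ alternates with $y_1$, so the sum tends to $0$.

In both cases only the term $\nu=0$ survives.

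\emph{The Pfaffian limit.} Suppose that $N-\Tr\Gamma$ is bounded. By Lemma~\ref{lem:asym}, $\omega_N\to\omega$ along a subsequence. Along any such subsequence, the same lemma and $|c_\mu|\le1$ show that \eqref{eq:corr} converges to $\int h(x)R(x)\,dx$, where
\[
R(x)=\sum_\nu\frac1{(\nu!)^2(m-2\nu)!}\int\prod_j\frac{u_j\,\omega(u_j)}{y_j\,\omega(y_j)}\,E(\pm u,v)\,\overline{E(\pm y,v)}\,du\,dy\,dv.
\]
The ranges are $0<u_j<\frac12<y_j<y_0$ and $|v_j|<\frac12$, where $y_0$ is any sufficiently large constant.

Take anticommuting generators $\xi_p,\zeta_p$ for $p\le m$, and set $\xi(w)=\sum_pe^{-2\pi ix_pw}\xi_p$ and $\zeta(w)=\sum_pe^{2\pi ix_pw}\zeta_p$. Then
\[
\prod_q\xi(w_q')\zeta(w_q)=E(w)\overline{E(w')}\;\xi_1\zeta_1\cdots\xi_m\zeta_m.
\]
Direct integration gives
\[
\int\xi(v)\zeta(v)\,dv=\mathcal S,\qquad\iint\frac{u\,\omega(u)}{y\,\omega(y)}\,\xi(y)\zeta(u)\xi(-y)\zeta(-u)\,du\,dy=-\mathcal I\mathcal D,
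\]
where
\[
\mathcal S=\sum_{p,q}S(x_p-x_q)\xi_p\zeta_q,\quad\mathcal I=\sum_{p<q}I_\omega(x_p-x_q)\xi_p\xi_q,\quad\mathcal D=\sum_{p<q}D_\omega(x_p-x_q)\zeta_p\zeta_q,
\]
and $I_\omega$ is truncated at $y_0$. Therefore $R(x)$ is the coefficient of $\xi_1\zeta_1\cdots\xi_m\zeta_m$ in $\exp(\mathcal S+\mathcal I-\mathcal D)$, which is the Pfaffian in \eqref{eq:pf}.

To remove the truncation, note that $\omega_N(u)=\prod_j\big(1+(u^2-\frac14)|x_j-1|^2\big)$. So $1/\omega$ is monotone and at most $1$ on $[\frac12,\infty)$, and the truncated integrals converge boundedly to $I_\omega$ as $y_0\to\infty$. This proves (2).

For $m=2$ the limit is $1-S^2+D_\omega I_\omega$, evaluated at $x_1-x_2$. The function $D_\omega$ is analytic and non-zero, and $I_\omega$ is the sine transform of a non-zero $L^2$ function. Their product does not vanish almost everywhere, so this limit differs from the sine limit. This proves the necessity in (1).
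\end{proof}

\appendix

\section{Twining characters}\label{app:twin}

Let $J$ be the antidiagonal matrix with $J_{p,N+1-p}=(-1)^p$, so that $J^2=-\epsilon$. The map $\vartheta(V)=J\bar VJ^{-1}$ is the diagram automorphism of $U(N)$. We use two classical results.

First, every unitary $P$ can be written as $V\,tJ\,V^T$, with $V$ unitary and $t$ diagonal unitary \cite{Wig}. Then $\Gamma$ is conjugate to $tJ\bar tJ$, whose eigenvalues are $-\epsilon\,t_p/t_{N+1-p}$. So we may take $x_j=-\epsilon z_j$, where $z_j=t_j/t_{N+1-j}$.

Second, let $\pi$ be the irreducible unitary representation with highest weight $[\mu]$. Let $\Theta$ be the unitary involution that fixes its highest weight vector and satisfies $\pi\circ\vartheta=\Theta\pi\Theta$. Jantzen's formula \cite{Jan,KLP} states that
\begin{equation}\label{eq:jantzen}
\Tr\big(\pi(t)\Theta\big)=\frac{\det[z_j^{\ell_i}-z_j^{-\ell_i}]_{i,j\le n}}{\det[z_j^{\rho_i}-z_j^{-\rho_i}]_{i,j\le n}}.
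\end{equation}
By Weyl's formula, the right side is $\psi_\mu(g)$. Substituting $z_j=-\epsilon x_j$ shows that it also equals $(-\epsilon)^{|\mu|}X_\mu$.

\begin{proof}[Proof of Lemma~\ref{lem:char}]
For any irreducible $\pi$, the operator $\langle\pi(VV^T)\rangle=\langle\pi(V)\pi(\bar V)^{-1}\rangle$ intertwines $\pi$ and its dual. By Schur's lemma it vanishes unless the highest weight is some $[\mu]$.

In that case scalar matrices act trivially, and $\pi(J)$ commutes with $\Theta$. So $A=\pi(J)\Theta$ is an involution with $\pi(\bar V)=A\pi(V)A$, and
\[
\langle\pi(VV^T)\rangle=\langle\pi(V)A\pi(V)^{-1}\rangle A=\frac{\Tr A}{\dim\pi}\,A.
\]
The function $P\mapsto\Tr(\pi(P)A)$ is invariant under $P\mapsto VPV^T$, and at $P=tJ$ it equals \eqref{eq:jantzen}. Using this for $P$ and for the identity matrix, we get
\[
c_\mu=X_\mu\cdot X_\mu\big|_{x=1}\big/\dim\pi.
\]
Letting $x_j\to1$ gives $X_\mu|_{x=1}=\delta_\mu$ for even $N$, and $\delta_\mu r_\mu$ for odd $N$. By Weyl's dimension formula, $\dim\pi$ is $\delta_\mu^2r_\mu$ and $\delta_\mu^2r_\mu^3$ respectively, while $\psi_\mu(1)=\delta_\mu r_\mu$ in both cases. All the claims follow.
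\end{proof}

\section{Estimating the characters}\label{app:bound}

Realize $G$ inside $U(\tilde N)$ as the group preserving an antidiagonal bilinear form with entries $\pm1$ (and having determinant $1$). Let $Z^\tau$ be the adjoint of a matrix $Z$ with respect to this form. Then $\gamma^\tau=\gamma^{-1}$ for $\gamma\in G$, and the Lie algebra is $\mathfrak g=\{Y:Y^*=Y^\tau=-Y\}$.

Let $\Delta_i$ denote the leading principal minor of order $i$, and put $m_i=\mu_i-\mu_{i+1}$. The vector $\bigotimes_i(e_1\wedge\dots\wedge e_i)^{\otimes m_i}$ is a highest weight vector of weight $\mu$. Averaging its diagonal matrix coefficient over the conjugacy class of $g$ gives $\psi_\mu(g)/\psi_\mu(1)$. Hence
\begin{equation}\label{eq:minors}
|c_\mu|\le\mathbb E\prod_{i\le n}|\Delta_i(Z)|^{m_i},\qquad Z=\gamma^{-1}g\gamma,
\end{equation}
where $\mathbb E$ is the Haar average over $\gamma\in G$.

\begin{proof}[Proof of Lemma~\ref{lem:bound}]
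\emph{Reduction to a commutator.} The inequality $\det B\le e^{\Tr(B-1)}$ for $B\ge0$ gives
\[
|\Delta_i(Z)|^2\le\exp\Big(\sum_{p,q\le i}|Z_{pq}|^2-i\Big).
\]
Since $Z$ is unitary, the exponent is $-\frac12\sum|Z_{pq}|^2$, summed over the pairs in which exactly one index is at most $i$. Put $\mu_p=0$ for $p>n$, and let $L$ be the diagonal matrix with entries $L_p=\min(\mu_p,t)^{1/2}$. As $|\mu_p-\mu_q|\ge(L_p-L_q)^2$,
\[
\prod_i|\Delta_i(Z)|^{m_i}\le\exp\Big(-\frac14\sum_{p,q}|\mu_p-\mu_q||Z_{pq}|^2\Big)\le\exp\Big(-\frac14\|[Z,L]\|^2\Big).
\]
Let $Y_0=i(L-L^\tau)\in\mathfrak g$. Since $\|[Z,L^\tau]\|=\|[Z,L]\|$, we have $\|[Z,Y_0]\|\le2\|[Z,L]\|$. Therefore
\[
|c_\mu|\le\Psi(\tfrac1{16}),\qquad\text{where}\quad\Psi(s)=\mathbb E\,e^{-sF},\quad F=\|[g,Y]\|^2,\quad Y=\gamma Y_0\gamma^{-1}.
\]
Note that $\|Y\|^2=2|\mu|_t$ and $\|Y\|_{\mathrm{op}}^2\le t$.

\emph{Derivatives of $F$.} Let $T_p$ be an orthonormal basis of $\mathfrak g$. Let $\partial_p$ be the derivative along $\gamma\mapsto e^{sT_p}\gamma$, so that $Y_p:=\partial_pY=[T_p,Y]$. Along any unit vector of $\mathfrak g$, the derivative of $[g,Y]$ has norm at most $4\sqrt t$. Thus
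\begin{equation}\label{eq:grad}
\sum_p(\partial_pF)^2\le64\,tF.
\end{equation}

For every matrix $B$ we have the completeness relation $\sum_pT_pBT_p=-\frac12\Tr B+\frac\epsilon2B^\tau$. It gives
\[
\sum_p[T_p,Y_p]=-(\tilde N-2\epsilon)Y,\qquad\sum_p\|Y_p\|^2=(\tilde N-2\epsilon)\|Y\|^2.
\]
Expanding the two commutators and applying it to the four resulting terms, we also get
\[
\sum_p\Tr(gY_pg^{-1}Y_p)=|\Tr(Yg)|^2+\operatorname{Re}\big(\Tr(Y^2g^{-1})\Tr g\big)+\mathcal E.
\]
Here $\mathcal E$ collects the four terms coming from $\frac\epsilon2B^\tau$, each of modulus at most $\frac12\|Y\|^2$. So the left side is at least $-(\beta+2)\|Y\|^2$. Now $\|[g,Y_p]\|^2=2\|Y_p\|^2+2\Tr(gY_pg^{-1}Y_p)$, and hence
\[
\sum_p\|[g,Y_p]\|^2\ge2(\tilde N-\beta-4)\|Y\|^2\ge2(\kappa-6)\|Y\|^2.
\]
Consequently,
\begin{equation}\label{eq:lap}
\sum_p\partial_p^2F=2\sum_p\|[g,Y_p]\|^2-2(\tilde N-2\epsilon)F\ge8(\kappa-6)|\mu|_t-2(N+3)F.
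\end{equation}

\emph{Integration by parts.} Invariance of Haar measure gives $\mathbb E\,e^{-sF}\partial_p^2F=s\,\mathbb E\,e^{-sF}(\partial_pF)^2$. Sum over $p$ and use \eqref{eq:grad} and \eqref{eq:lap} to obtain
\[
8(\kappa-6)|\mu|_t\,\Psi(s)\le-\big(2(N+3)+64ts\big)\Psi'(s).
\]
Since $\Psi(0)=1$, integration over $[0,\frac1{16}]$ yields
\[
\log\Psi(\tfrac1{16})\le-\frac{(\kappa-6)|\mu|_t}{8t}\log\Big(1+\frac{2t}{N+3}\Big).
\]
Finally, $(\kappa-6)/8\ge\kappa/10$ for $\kappa\ge30$. The last assertion of the lemma is the case $t=|\mu|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
\emph{Large partitions.} We have $\kappa\ge N/2$, and $N$ is large. Lemma~\ref{lem:bound} with $t=N$ gives $|c_\mu|\le e^{-|\mu|_N/20}$. With $t=\mu_j$ we have $|\mu|_t\ge jt$, so $|c_\mu|\le(1+\mu_j/N)^{-jN/20}$.

Take the geometric mean of the latter bounds over $j\le n$, with weights proportional to $1/j$. Since $N/\log N\to\infty$, this gives $|c_\mu|\le\prod_j(1+\mu_j/N)^{-4}$. Combining it with the first bound,
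\[
|c_\mu|\le e^{-|\mu|_N/80}\prod_j\phi(\mu_j),\qquad \phi(l)=e^{-\min(l,N)/80}(1+l/N)^{-2}.
\]
For $l\ge1$ we have $\phi(l)\le e^{-1/80}$, and $\sum_{l\ge1}\phi(l)\le80+Ne^{-N/80}$. Therefore
\[
\sum_\mu\prod_j\phi(\mu_j)\le\prod_{l\ge1}(1-\phi(l))^{-1}\lesssim1.
\]
So the partitions with $|\mu|>80\log N$ contribute $O(1/N)$.

\emph{Small partitions.} Let $2\le k=|\mu|\le80\log N$, and let $Z_k$ be the upper left $k\times k$ block of $Z$. By \eqref{eq:minors}, $|c_\mu|\le\mathbb E\|Z_k\|_{\mathrm{op}}^k$.

We use concentration of measure on $G$ \cite[Theorem 5.17]{Mec}: a $1$-Lipschitz real function deviates from its mean by more than $s$ with probability at most $2e^{-c\tilde Ns^2}$, where $c>0$ is absolute. The entries of $Z$ are $2$-Lipschitz functions of $\gamma$, and $\mathbb EZ=(\Tr g/\tilde N)\cdot1$ by Schur's lemma. So each entry of $Z-\mathbb EZ$ has $L^k$ norm $O(\sqrt{k/N})$. Summing over the $k^2$ entries of $Z_k$,
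\[
|c_\mu|\le\Big(\frac\beta{\tilde N}+\frac{Ck^{5/2}}{\sqrt N}\Big)^k\lesssim\Big(\frac23\Big)^k\Big(\frac{\beta^2}{N^2}+\frac{k^5}N\Big),
\]
because the base is at most $2/3$ for large $N$. There are $e^{O(\sqrt k)}$ partitions of $k$, so these terms sum to $O(\beta^2/N^2+1/N)$. The remaining term is $|c_{(1)}|=\beta/(N+1)$.
\end{proof}

\section{Asymptotics of the coefficients}\label{app:asym}

\begin{proof}[Proof of Lemma~\ref{lem:asym}]
Write $Q(z)=(1-\sigma z)^N\Omega_N(z)$. Then
\[
\Omega_N(z)=\prod_{j\le n}\Big(1+\frac{\sigma z\,|x_j-\sigma|^2}{(1-\sigma z)^2}\Big),
\]
with an extra factor $(1-z)/(1+z)$ if $N$ is odd and $\sigma=-1$. By hypothesis $\sum_j|x_j-\sigma|^2$ is bounded. So, along a subsequence, $\Omega_N\to\Omega$ locally uniformly in the unit disc. The $\Omega_N$ have no zeros there and $\Omega(0)=1$, so $\Omega$ has no zeros by Hurwitz's theorem. For $\sigma=1$ we have $\omega_N(u)=\Omega_N\big(\frac{2u-1}{2u+1}\big)$, which gives $\omega_N\to\omega>0$.

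\emph{Hooks.} In this step put $y=\frac12+\frac aN$ and $u=\frac12-\frac bN$. These differ by $O(1/N)$ from the rescaled coordinates in the lemma. Let $(u,y)$ range over a compact subset of $\{0<u<\frac12<y,\ 4uy\neq1\}$. Apply Cauchy's formula to \eqref{eq:gen} on the torus
\[
|z|=r:=\frac{2y-1}{2y+1},\qquad|w|=s:=\frac{1-2u}{1+2u}.
\]
The condition $4uy\ne1$ means that $r\ne s$. The term $-1/(z-w)$ integrates to zero by homogeneity. Thus $(-1)^bX_{a,b}$ is the mean over the torus of
\[
\frac{(1-\sigma z)^{-N}}{z^a}\cdot\frac{(1-\sigma w)^N}{w^b}\cdot f_N(z,w),\qquad f_N=\frac{(1-z)(1+w)}{(z-w)(1-zw)}\,\frac{\Omega_N(w)}{\Omega_N(z)}.
\]
The functions $f_N$ converge uniformly on these tori to a continuous function $f$.

The first two factors have means $\sigma^a\binom{N+a-1}a$ and $(-\sigma)^b\binom Nb$. Divide each factor by its mean. By Stirling's formula, the resulting kernel is $O(\sqrt N e^{-cN\theta^2})$, where $\theta$ is the angular distance from $z=\sigma r$, respectively from $w=-\sigma s$. Both kernels are therefore approximate identities, and
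\[
X_{a,b}=\sigma^{a+b}\binom{N+a-1}a\binom Nb\big(f(\sigma r,-\sigma s)+o(1)\big).
\]
On the other hand, \eqref{eq:dab} gives
\[
d_{a,b}=\binom{N+a-1}a\binom Nb\Big(\frac{y(2y+1)(2u+1)}{2(y^2-u^2)}+o(1)\Big).
\]
This proves the lemma for $\nu=1$. For $\sigma=1$, the stated form of $\Phi_1$ follows from
\[
f(r,-s)=\frac{u(2y+1)(2u+1)}{2(y^2-u^2)}\,\frac{\omega(u)}{\omega(y)}.
\]

\emph{General partitions.} Both $X_\mu$ and $d_\mu$ are ratios of the form $\det[F_j(\ell_i)]/\det[F_j(\rho_i)]$. For $d_\mu$, take $F_j(\ell)=\ell^{2j-1}$ if $N$ is even and $F_j(\ell)=\ell^{2j}$ if $N$ is odd. Expressing the $\nu$ new rows of the numerator in terms of the rows of the denominator gives Giambelli's identities
\[
X_\mu=\det[X_{(a_i|b_j)}]_{i,j\le\nu},\qquad d_\mu=\det[d_{(a_i|b_j)}]_{i,j\le\nu}.
\]
Return to the unscaled coordinates $u_j$, $y_i$. By \eqref{eq:dab}, $(y_i^2-u_j^2)\,d_{(a_i|b_j)}$ is a function of $a_i$ times a function of $b_j$. Hence
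\[
c_\mu=\det\Big[\frac{c_{(a_i|b_j)}}{y_i^2-u_j^2}\Big]\Big/\det\Big[\frac1{y_i^2-u_j^2}\Big].
\]
This ratio is unchanged when the $u_j$ and $y_i$ in the denominators are divided by $N$. After this rescaling, restrict to the open set where the $u_j$ are distinct, the $y_i$ are distinct, and $4u_jy_i\ne1$ for all $i,j$. It has full measure, and the Cauchy determinant in the denominator does not vanish on it.

Now substitute the asymptotics for hooks. The signs $\sigma^{a_i+b_j+1}$ factor out of the determinant as $\sigma^{|\mu|}$, and what remains converges to a continuous function $\Phi_\nu$. For $\sigma=1$, the factors $u_j\omega(u_j)$ and $1/(y_i\omega(y_i))$ come out of the determinant as well, which gives the stated product.
\end{proof}

\end{document}
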